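# Rigidity of enveloping algebras of arbitrary Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite dimensional complex Lie algebra and $G$ a finite group of automorphisms of $U(\mathfrak g)$, not assumed to respect the filtration. We prove that if the fixed ring has finite global dimension, then $G$ is generated by reflections. Some nontrivial $G$ has an enveloping algebra as its fixed ring if and only if $\mathfrak g$ has a one-dimensional ideal with a complementary subalgebra. This determines exactly how far the Alev–Polo rigidity theorem extends. We also prove Auslander's theorem for all finite groups acting on $U(\mathfrak g)$.

## 1. Introduction

Shephard and Todd [ST54] and Chevalley [Che55] showed that the invariants of a finite linear group form a polynomial ring precisely when the group is generated by reflections. Noncommutative deformations of polynomial rings tend to be more rigid. After work of Smith on the first Weyl algebra [Smi89], Alev and Polo proved that for $\mathfrak g$ semisimple, the fixed ring of $U(\mathfrak g)$ under a nontrivial finite group of automorphisms is never an enveloping algebra [AP95]. Tikaradze later used reduction modulo $p$ to study such fixed rings [Tik17, Tik19]. Still for $\mathfrak g$ semisimple, he recovered both the Lie algebra and the group from the derived category of the fixed ring.

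Kirkman, Kuzmanovich, and Zhang asked in general which algebras are rigid in this sense, and which fixed rings of regular algebras have finite global dimension [KKZ08]. They proved that the homogenization of $U(\mathfrak g)$ is rigid under graded automorphisms whenever $\mathfrak g$ has no one-dimensional ideal. They left ungraded automorphisms as a problem. Bao, He, and Zhang extended Auslander's theorem [Aus62] to $U(\mathfrak g)$ for every $\mathfrak g$, provided that the group acts by Lie algebra automorphisms [BHZ18].

Thus the known results require either that $\mathfrak g$ be semisimple or that the group act linearly. The second restriction is a real one: finite group actions need not be linearizable, even for $\mathfrak g$ abelian [MMP91]. In general the group does not act on the associated graded ring, and there is no Molien series to work with.

Here we remove both restrictions. Call an automorphism of finite order a *reflection* if it is not the identity but induces the identity modulo some height one prime. Our first result, Theorem 2.4, is that $U(\mathfrak g)^G$ can have finite global dimension only if $G$ is generated by reflections. The converse holds if $G$ is abelian or respects the filtration. Our second result, Theorem 2.5, determines all Lie algebras for which the conclusion of Alev and Polo fails: they are the semidirect sums $\mathfrak h\ltimes\mathbb C$. In particular, rigidity holds for every perfect Lie algebra, and for every nilpotent Lie algebra without an abelian direct factor.

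These theorems are stated in Section 2, where we also show that a reflection of $U(\mathfrak g)$, however nonlinear, forces $\mathfrak g$ to have the form $\mathfrak h\ltimes\mathbb C$.

Section 3 describes the endomorphisms of $U(\mathfrak g)$ over its fixed ring. This gives Auslander's theorem for arbitrary finite groups. It also shows that $G$ is generated by reflections whenever $U(\mathfrak g)$ is projective over the fixed ring.

In Section 4 we deduce this projectivity from finiteness of the global dimension. The main tool is a determinant with values in $K_1(U(\mathfrak g))=\mathbb C^\times$, which replaces the determinant of a linear action.

Section 5 supplies three deferred proofs. One shows that the height one primes of $U(\mathfrak g)$ are completely prime. The other two use reduction modulo $p$.

## 2. Reflections

Throughout, $\mathfrak g$ is a complex Lie algebra of dimension $d\ge1$, and all Lie algebras are finite dimensional. Set $A:=U(\mathfrak g)$ and $S:=S(\mathfrak g)=\operatorname{gr}A$, and let $D$ be the quotient division ring of $A$. The ring $A$ is a Noetherian domain of global dimension $d$ whose units are scalars.

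The letter $G$ denotes a finite group of $\mathbb C$-algebra automorphisms of $A$. We write
$$B:=A^G,\qquad \operatorname{tr}:=\sum_{\sigma\in G}\sigma,\qquad \widehat G:=\operatorname{Hom}(G,\mathbb C^\times),$$
and $A\#G$ for the skew group ring. The ring $B$ is Noetherian and is a $B$-bimodule summand of $A$. Moreover, $A$ is a finitely generated $B$-module on either side [Mon80, Corollaries 1.12 and 5.9].

A *semi-invariant* of weight $\lambda\in\mathfrak g^*$ is a nonzero element $f$ of $A$ or $S$ such that $[x,f]=\lambda(x)f$ for all $x\in\mathfrak g$. For $f\in A$ this means that
$$af=f\alpha_\lambda(a)\qquad(a\in A),$$
where $\alpha_\lambda$ is the automorphism given on $\mathfrak g$ by $x\mapsto x+\lambda(x)$. Comparison of symbols shows that every nonzero normal element of $A$ is a semi-invariant. Hence all automorphisms of $A$ permute the semi-invariants.

A semi-invariant $f$ is called *prime* if $Af$ is a prime ideal. We rely on the following theorem of Moeglin [Moe76, Moe80]; see also [LO85].

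> Every nonzero ideal of $A$ contains a semi-invariant, and every height one prime of $A$ is generated by a semi-invariant.

Recall also the principal ideal theorem [MR01, 4.1.11]: in a Noetherian ring, a prime minimal over a normal element has height at most one. Induction on the degree then shows that every non-scalar semi-invariant of $A$ is a product of prime ones.

Semi-invariants commute with one another. To see this, let $u$ and $f$ be prime and non-proportional, with $u$ of weight $\mu$. Then $u\alpha_\mu(f)=fu\in Af$, so $\alpha_\mu(f)\in Af$. Since $\alpha_\mu(f)$ and $f$ have the same symbol, they are equal.

The next theorem says that $A$ is a unique factorization domain in the sense of Chatters. We have found it recorded only for $\mathfrak g$ solvable or semisimple ([Cha84]; see [Lop23, Theorem 4.5]). It is proven in Section 5.1.

**Theorem 2.1.** *If $P$ is a height one prime of $A$, then $A/P$ is a domain.*

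Let $P=Af$ be a height one prime. By Theorem 2.1, the order of divisibility by $f$ extends to a discrete valuation $v_P$ of $D$. Let $A_P$ be its valuation ring. Cancelling powers of $f$, we may write any element of $A_P$ as a left or a right fraction with denominator in $A\setminus P$. Thus $A_P$ is an Ore localization of $A$. Its residue ring is the quotient division ring $D_P$ of $A/P$.

Let $\pi_P:A\to D_P$ be the natural map, and define the *inertia group*
$$I_P:=\{\sigma\in G:\ \pi_P\sigma=\pi_P\}.$$
We use the same notation for $P=0$, where $A_P=D_P=D$ and $I_P=1$.

**Lemma 2.2.** *Let $P$ run over the height one primes.*

(a) *Suppose that $z\in Au^{-1}$ for some semi-invariant $u$, and that $v_P(z)\ge0$ for all $P$. Then $z\in A$.*

(b) *Let $L$ be a nonzero subspace of $A$. There is a semi-invariant $u$, unique up to a scalar, such that $v_P(u)=\min v_P(L)$ for all $P$. It satisfies $L\subseteq Au$.*

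*Proof.* For (a), write $z=au^{-1}$. If $u=u'f$ with $f$ prime, then $v_{Af}(a)\ge1$, so $f$ cancels. Now induct on the degree of $u$. It follows from (a), by considering degrees, that a nonzero element of $A$ lies in only finitely many $P$. For (b) we may therefore take $u$ to be the appropriate product of primes. The inclusion $L\subseteq Au$ follows from (a). $\Box$

We refer to $u$ as the *greatest common divisor* of $L$.

**Definition 2.3.** An automorphism $\sigma\neq1$ of $A$ of finite order is a *reflection* if $\pi_P\sigma=\pi_P$ for some height one prime $P$, called its *mirror*. A *split line* in $\mathfrak g$ is a one-dimensional ideal which has a complementary subalgebra.

We can now state the main results.

**Theorem 2.4.** *Consider the following conditions on $G$.*

1. *$B$ has finite global dimension.*
2. *$A$ is a projective right $B$-module.*
3. *$G$ is generated by reflections.*

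*Conditions (1) and (2) are equivalent, and they imply (3). If $G$ is abelian, all three are equivalent. If $G$ preserves $\mathbb C+\mathfrak g$, all three are equivalent to $B$ being an enveloping algebra.*

**Theorem 2.5.** *The following conditions on $\mathfrak g$ are equivalent.*

(a) *$\mathfrak g$ has a split line.*

(b) *$U(\mathfrak g)$ has a reflection.*

(c) *$U(\mathfrak g)^G$ has finite global dimension for some finite $G\ne1$.*

(d) *$U(\mathfrak g)^G$ is isomorphic to an enveloping algebra for some finite $G\ne1$.*

**Theorem 2.6.** *The natural map $A\#G\to\operatorname{End}(A_B)$ is an isomorphism if and only if $G$ contains no reflection. In particular, it is an isomorphism for every finite $G$ if and only if $\mathfrak g$ has no split line.*

For $G\subseteq\operatorname{Aut}(\mathfrak g)$, the "if" statements of Theorem 2.6 are due to Bao, He, and Zhang [BHZ18, Theorem 0.4 and Corollary 0.5].

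By a *point* of $A$ we mean an algebra homomorphism $\chi:A\to\mathbb C$. The automorphisms $\alpha_\lambda$, for $\lambda$ vanishing on $[\mathfrak g,\mathfrak g]$, permute the points transitively.

**Lemma 2.7.** *Every automorphism of $A$ of prime power order fixes a point.*

*Proof.* The largest commutative quotient of $A$ is the polynomial ring $S(\mathfrak g/[\mathfrak g,\mathfrak g])$. A group of prime power order acting algebraically on a complex affine space has a fixed point [Ser09, Theorem 1.2]. $\Box$

**Lemma 2.8.** *Let $\sigma$ be a reflection with mirror $P=Af$. Then $\sigma(f)=\zeta f$ for a root of unity $\zeta\ne1$, and any eigenvector $a\in A$ of $\sigma$ has eigenvalue $\zeta^{v_P(a)}$.*

*Proof.* Since $\sigma(P)=P$ and units are scalars, $\sigma(f)=\zeta f$ for some $\zeta$. Then $\sigma$ acts on $P^n/P^{n+1}$ by $\zeta^n$, which gives the eigenvalues. As $\sigma$ is diagonalizable and not the identity, $\zeta\ne1$. $\Box$

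**Proposition 2.9.** *If $A$ has a reflection, then $\mathfrak g$ has a split line.*

*Proof.* Let $\sigma$, $f$, and $\zeta$ be as in Lemma 2.8, and let $\lambda$ be the weight of $f$. Passing to a power, we may assume that $\sigma$ has prime order. By Lemma 2.7, after conjugation we may assume that $\sigma$ fixes the augmentation $\epsilon$. Define
$$\partial(a):=\epsilon\bigl(f^{-1}(a-\sigma(a))\bigr).$$
The automorphism $\alpha_\lambda$ is conjugation by $f$, so it commutes with $\sigma$. Hence
$$\partial(ab)=\partial(a)\,\epsilon(b)+\epsilon(\alpha_\lambda(a))\,\partial(b).$$
In other words,
$$\rho(a):=\begin{pmatrix}\epsilon(\alpha_\lambda(a))&\partial(a)\\0&\epsilon(a)\end{pmatrix}$$
is a representation of $A$.

Write $H$ and $E$ for the matrix units in positions $(1,1)$ and $(1,2)$. Then $[H,E]=E$, and $\rho(x)=\lambda(x)H+\partial(x)E$ for $x\in\mathfrak g$. Since $\partial(f)=1-\zeta\ne0$, the restriction of $\partial$ to $\mathfrak g$ is nonzero. Its kernel $\mathfrak h$ is the preimage of $\mathbb CH$, and so it is a subalgebra of codimension one.

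Let $\operatorname{sym}:S\to A$ be the symmetrization map, and write $f=\sum_j\operatorname{sym}(f_j)$ with $f_j\in S^j(\mathfrak g)$. Each nonzero $f_j$ is a semi-invariant of weight $\lambda$. We claim that $\rho(\operatorname{sym}f_j)=0$ for $j\ge2$.

If $\lambda=0$, the claim follows from $E^2=0$. Suppose that $\lambda\neq0$. The relation $[\rho(x),\rho(f)]=\lambda(x)\rho(f)$ shows that $\rho(\mathfrak g)$ is not abelian, so $\rho(\mathfrak g)=\mathbb CH+\mathbb CE$. The image of $f_j$ in $S^j(\rho(\mathfrak g))$ has $\operatorname{ad}H$-weight $1$, so it is a multiple of $EH^{j-1}$. It is also annihilated by $\operatorname{ad}E$, whereas
$$(\operatorname{ad}E)(EH^{j-1})=-(j-1)E^2H^{j-2}.$$
Therefore it is zero. The claim follows because symmetrization is functorial.

We conclude that $\partial(f_1)=\partial(f)\ne0$. Thus $\mathbb Cf_1$ is an ideal complementary to $\mathfrak h$. $\Box$

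## 3. Endomorphisms over the fixed ring

We begin with a version of the Dedekind–Artin lemma. Elements of $G$ may act on $D_P$ by inner automorphisms, but over $\mathbb C$ this causes no linear dependence.

**Lemma 3.1.** *Let $P$ be zero or a height one prime. The maps $\pi_P\sigma:A\to D_P$, with $\sigma$ running over $I_P\backslash G$, are linearly independent over $D_P$ on either side.*

*Proof.* By symmetry it suffices to treat left coefficients. Write $\pi=\pi_P$, and take a shortest nontrivial relation $\sum_i c_i\,\pi\sigma_i=0$. We may assume that $c_1=1$ and $\sigma_1=1$. Evaluate the relation at $ba$, and subtract $\pi(b)$ times its value at $a$. Minimality gives
$$c_i\,\pi\sigma_i(b)=\pi(b)\,c_i\qquad(b\in A).$$
Hence $\sigma_i$ stabilizes $P$ and acts on $D_P$ by conjugation by $c_i$. In particular, the $c_i$ are distinct modulo $K^\times$, where $K$ is the center of $D_P$. Evaluation at $1$ gives $\sum_ic_i=0$.

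Let $N\subseteq D_P^\times$ be the group of elements whose inner automorphisms are induced by the stabilizer of $P$ in $G$. Then $N/K^\times$ is finite, so $[N,N]$ is finite by Schur's theorem. The elements of finite order in a complex division algebra are scalars. Therefore $[N,N]\subseteq\mathbb C^\times$.

Now take a shortest vanishing sum $\sum_in_i=0$ of elements of $N$ which are distinct modulo $K^\times$, normalized so that $n_1=1$. Conjugating by $n_j$ and subtracting gives a shorter such sum, unless $n_j$ commutes with every $n_i$. So the $n_i$ commute. Each has a power in $K$, and hence they generate a Kummer extension of $K$. They are eigenvectors of its Galois group for distinct characters, and so their sum cannot vanish. $\Box$

**Lemma 3.2.** *Let $P$ be zero or a height one prime, and let $R$ be a normal subgroup of $G$ containing $I_P$. There exist $x_i\in A^R$, $y_i\in A$, and $c\in A\setminus P$ such that*
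$$\sum_i\sigma(x_i)\,y_i=\begin{cases}c&\text{if }\sigma\in R,\\0&\text{if }\sigma\notin R.\end{cases}$$

*Proof.* Let $n=[G:R]$. Let $M\subseteq A^n$ be the right $A$-module generated by the vectors $(\sigma(x))_{\sigma\in G/R}$ with $x\in A^R$. We claim that its image spans $D_P^n$.

If not, there is a nontrivial relation $\sum_{\sigma\in G/R}c_{\sigma R}\,\pi_P\sigma(x)=0$ valid for all $x\in A^R$. Substituting $x=\sum_{\tau\in R}\tau(a)$ gives $\sum_{\sigma\in G}c_{\sigma R}\,\pi_P\sigma=0$ on $A$. The coefficients are constant on the cosets $I_P\sigma$, so this contradicts Lemma 3.1.

By Nakayama's lemma, $MA_P=A_P^n$. Now clear a right denominator of the basis vector indexed by the trivial coset. $\Box$

Consider the set of all $c\in A$ for which there exist $x_i,y_i\in A$ satisfying $\sum_ix_i\sigma(y_i)=\delta_{\sigma,1}c$ for every $\sigma\in G$. It is a two-sided ideal. It is nonzero, as one sees by applying $\sigma^{-1}$ to the identity of Lemma 3.2 with $P=0$ and $R=1$. Hence it contains a semi-invariant, and also the product of the $G$-conjugates of that semi-invariant. We may therefore fix a semi-invariant $\Delta\in B$ and elements $x_i^\circ,y_i^\circ\in A$ such that
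$$\sum_ix_i^\circ\,\sigma(y_i^\circ)=\delta_{\sigma,1}\Delta\qquad(\sigma\in G).\tag{3.1}$$
Equivalently, $\sum_ix_i^\circ\cdot\operatorname{tr}\cdot\,y_i^\circ=\Delta$ in $A\#G$. In particular,
$$\Delta\ \text{annihilates every }A\#G\text{-module }M\text{ with }M^G=0.\tag{3.2}$$

For the rest of this section, $R$ is the subgroup of $G$ generated by its reflections. It is normal and contains every $I_P$.

**Proposition 3.3.** *Every $\phi\in\operatorname{End}(A_B)$ has a unique expression $\phi=\sum_{\sigma\in G}z_\sigma\sigma$ with $z_\sigma\in D$. The partial sum $\phi_R:=\sum_{\sigma\in R}z_\sigma\sigma$ maps $A$ into $A$.*

*Proof.* Uniqueness is the case $P=0$ of Lemma 3.1. For $a\in A$, (3.1) gives
$$a\Delta=\sum_ix_i^\circ\operatorname{tr}\bigl(y_i^\circ\Delta^{-1}a\Delta\bigr).$$
Apply $\phi$ and cancel $\Delta$ on the right. This yields the desired expression, with
$$z_\sigma=\sum_i\phi(x_i^\circ)\,\sigma(y_i^\circ)\,\Delta^{-1}.$$
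It follows that $\phi_R(a)\in A\Delta^{-1}$.

Given a height one prime $P$, choose $x_i$, $y_i$, and $c$ as in Lemma 3.2. Then
$$\phi_R(a)\,c=\sum_i\phi(ax_i)\,y_i\in A,$$
so $v_P(\phi_R(a))\ge0$. Lemma 2.2(a) completes the proof. $\Box$

**Proof of Theorem 2.6.** The map is injective by Lemma 3.1. If $R=1$, Proposition 3.3 applied to $\phi\sigma^{-1}$ shows that $z_\sigma\in A$ for all $\sigma$, so the map is surjective. If $\sigma\in G$ is a reflection with mirror $Af$, then $f^{-1}(1-\sigma)$ is an endomorphism of $A_B$ outside the image.

For the last statement, use Proposition 2.9 together with its converse: if $\mathfrak g=\mathfrak h\ltimes\mathbb Cx$, the automorphism fixing $\mathfrak h$ and negating $x$ is a reflection with mirror $Ax$. $\Box$

**Corollary 3.4.** *If $A$ is a projective right $B$-module, then $G$ is generated by reflections.*

*Proof.* By the dual basis lemma, $\mathrm{id}_A=\sum_ia_i\ell_i$ with $a_i\in A$ and $\ell_i\in\operatorname{Hom}(A_B,B_B)$. Expand $\ell_i$ as in Proposition 3.3, and set $w_i:=(\ell_i)_R(1)$, an element of $A$.

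Since $\sigma\ell_i=\ell_i$ for all $\sigma\in G$, the part of $\ell_i$ supported on the coset $\sigma R$ is $\sigma\circ(\ell_i)_R$. Comparing the two sides of $\mathrm{id}_A=\sum_ia_i\ell_i$ coset by coset and evaluating at $1$, we find
$$\sum_ia_iw_i=1,\qquad\qquad\sum_ia_i\,\sigma(w_i)=0\quad(\sigma\notin R).$$
These equations show that no $\sigma\notin R$ fixes a point of $A$. By Lemma 2.7, $R$ contains all elements of prime power order, and so $R=G$. $\Box$

## 4. Fixed rings of finite global dimension

For $\psi\in\widehat G$, let
$$A_\psi:=\{a\in A:\ \sigma(a)=\psi(\sigma)a\ \text{ for all }\sigma\in G\}.$$
It is nonzero by Lemma 3.1. Its greatest common divisor $u_\psi$ is unique up to a scalar, so $G$ acts on $u_\psi$ by some character $\psi'\in\widehat G$. The following lemma is the analog of Stanley's description of relative invariants [Sta77].

**Lemma 4.1.** *The characters $\psi$ and $\psi'$ agree on all reflections in $G$. If $\psi=\psi'$, then $A_\psi=Bu_\psi=u_\psi B$.*

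*Proof.* For each height one prime $P$ there is an $a\in A_\psi$ with $v_P(a)=v_P(u_\psi)$. The first statement thus follows from Lemma 2.8. The second follows from $A_\psi\subseteq Au_\psi=u_\psi A$. $\Box$

We will prove that finite global dimension forces $\psi=\psi'$. The argument is modelled on the determinantal proof that regular local rings are factorial [Mac65].

### 4.1. Determinants

By Quillen's theorem on filtered rings [Qui73, §6, Theorem 7], the inclusion $\mathbb C\subseteq A$ induces isomorphisms $K_0(A)\cong\mathbb Z$ and $K_1(A)\cong\mathbb C^\times$. In particular, $G$ acts trivially on $K_1(A)$.

By an *equivariant projective* we mean a finitely generated left $A\#G$-module $F$ which is projective over $A$. For large $n$, the module $F\oplus A^n$ has an $A$-basis $(b_i)$. Define an invertible matrix $U_\sigma$ by $\sigma(b_i)=\sum_j(U_\sigma)_{ij}b_j$, and set
$$\det\nolimits_F(\sigma):=[U_\sigma]\in K_1(A)=\mathbb C^\times.$$
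A change of basis replaces $U_\sigma$ by a matrix $\sigma(W)U_\sigma W^{-1}$, so this is well defined. Since $U_{\sigma\tau}=\sigma(U_\tau)U_\sigma$, we have $\det_F\in\widehat G$.

For any point $\chi$, the class $[U_\sigma]$ equals $\det\chi(U_\sigma)$. Consequently
$$\det\nolimits_F(\sigma)=\det\bigl(\sigma\mid\mathbb C_\chi\otimes_AF\bigr)\qquad\text{if }\sigma\text{ fixes }\chi.\tag{4.1}$$

The next two propositions are proven in Section 5.3. By convention the zero module has Gelfand–Kirillov dimension $-\infty$.

**Proposition 4.2.** *Let $F_\bullet$ be a bounded complex of equivariant projectives whose homology has Gelfand–Kirillov dimension at most $d-2$. Then $\prod_i(\det_{F_i})^{(-1)^i}=1$.*

**Proposition 4.3.** *Suppose that $A_\psi=u_\psi B$ for all $\psi\in\widehat G$. If $A_B$ has finite projective dimension, then it is projective.*

To apply them we need one more local fact.

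**Lemma 4.4.** *For every height one prime $P$, the ring $A_P$ is a flat right $B$-module.*

*Proof.* The ring $O:=A_P\cap D^G$ is the ring of a discrete valuation of the division ring $D^G$. All of its one-sided ideals are principal, so the torsion-free $O$-module $A_P$ is flat. It remains to show that $O$ is the left ring of fractions of $B$ with respect to $B\setminus P$. The elements of $B\setminus P$ are certainly units of $O$.

Fix $z\in O$. The left ideal $\mathfrak a:=\{a\in A:az\in A\}$ is $G$-stable and contains some $c\notin P$. By Lemma 3.1, the function
$$a\mapsto\pi_P(\operatorname{tr}(ac))=\sum_{\sigma\in G}\pi_P\sigma(a)\,\pi_P\sigma(c)$$
is not identically zero. So some $b=\operatorname{tr}(ac)$ lies in $\mathfrak a\cap B$ but not in $P$. Then $bz\in A\cap D^G=B$, as required. $\Box$

**Proposition 4.5.** *If $B$ has finite global dimension, then $\psi'=\psi$ for all $\psi\in\widehat G$.*

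*Proof.* Choose a finite resolution $Q_\bullet\to A_\psi$ by finitely generated projective left $B$-modules. For $i\ge0$, let $F_i:=A\otimes_BQ_i$, with $G$ acting on the first factor. Let $F_{-1}:=Au_\psi$, with the natural $G$-action twisted by $\psi^{-1}$. Multiplication $A\otimes_BA_\psi\to Au_\psi$ makes $F_\bullet$ a complex of equivariant projectives. Let $M$ be its total homology.

The complex $F_\bullet^G$ is the exact complex $Q_\bullet\to A_\psi\to 0$. Hence $M^G=0$, and $\Delta M=0$ by (3.2).

Next we show that $A_P\otimes_AM=0$ for every height one prime $P$. By Lemma 4.4, it suffices to prove that $A_P\otimes_BA_\psi\to A_Pu_\psi$ is bijective. It is surjective by the definition of $u_\psi$. Right multiplication by a nonzero element of $A_{\psi^{-1}}$ embeds $A_\psi$ in $B$, so injectivity follows from flatness.

Since $\Delta$ is a product of primes, $M$ has a finite filtration in which each quotient is annihilated by some height one prime $P$. By the previous paragraph, that quotient is a torsion module over the domain $A/P$, which has Gelfand–Kirillov dimension $d-1$. Thus $M$ has dimension at most $d-2$ [MR01, 8.3.5], and Proposition 4.2 applies.

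Let $\sigma\in G$ have prime power order, and let $\chi$ be a point fixed by it. For $i\ge0$, $\sigma$ acts trivially on $\mathbb C_\chi\otimes_AF_i=\mathbb C_\chi\otimes_BQ_i$. Such elements $\sigma$ generate $G$, so $\det_{F_i}=1$ by (4.1). It follows that $\det_{F_{-1}}=1$. But $\det_{F_{-1}}=\psi'\psi^{-1}$. $\Box$

### 4.2. Proofs of the main theorems

**Proof of Theorem 2.4.** Proposition 4.5, Lemma 4.1, and Proposition 4.3 show that (1) implies (2). Corollary 3.4 shows that (2) implies (3).

Assume (2). Any right $B$-module $M$ is a summand of $M\otimes_BA$. The latter has an $A$-projective resolution of length at most $d$, which is also $B$-projective. This gives (1).

Now assume (3). By Lemma 4.1, $A_\psi=u_\psi B$ for all $\psi$. If $G$ is abelian, then $A=\bigoplus_\psi A_\psi$ is free over $B$, which gives (2).

Finally, assume (3) and suppose that $G$ preserves $\mathbb C+\mathfrak g$. Then $G$ acts on the points of $A$ by affine maps, so it fixes one of them. After conjugation we may assume that it fixes the augmentation, so that $G\subseteq\operatorname{Aut}(\mathfrak g)$.

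If $\sigma\in G$ is a reflection with mirror $Af$, then $0\ne(\sigma-1)\mathfrak g\subseteq Af\cap\mathfrak g$. Hence $(\sigma-1)\mathfrak g=\mathbb Cf$ is a one-dimensional ideal of $\mathfrak g$. Let $V$ be the sum of these ideals. It is abelian, and $\mathfrak g=\mathfrak h\ltimes V$, where $\mathfrak h:=\mathfrak g^G$.

The group $G$ acts on $V$ as a linear reflection group, so $S(V)^G$ is a polynomial ring [ST54, Che55]. The action of $\mathfrak h$ on $V$ is diagonalizable and commutes with $G$. We may therefore choose free homogeneous generators of $S(V)^G$ which are $\mathfrak h$-eigenvectors. If $V'$ is their span, then
$$B=S(V)^G\otimes U(\mathfrak h)=U(\mathfrak h\ltimes V').$$
So $B$ is an enveloping algebra, which in turn implies (1). $\Box$

**Proof of Theorem 2.5.** If $\mathfrak g=\mathfrak h\ltimes\mathbb Cx$, the involution fixing $\mathfrak h$ and negating $x$ has fixed ring $U(\mathfrak h\ltimes\mathbb Cx^2)$. Thus (a) implies (d). Clearly (d) implies (c). Theorem 2.4 shows that (c) implies (b), and Proposition 2.9 shows that (b) implies (a). $\Box$

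**Corollary 4.6.** *Suppose that $\mathfrak g$ is perfect, or that it is nilpotent and has no one-dimensional direct factor. Then $U(\mathfrak g)^G$ has infinite global dimension for every finite $G\ne1$. In particular, it is not Morita equivalent to any enveloping algebra.*

*Proof.* In both cases every one-dimensional ideal is central, so a split line would be a direct factor. $\Box$

**Remark 1.** Every action of a semisimple Hopf algebra on $U(\mathfrak g)$ factors through a finite group [EW16]. Hence Theorem 2.5 remains true if in (c) and (d) one allows nontrivial actions of semisimple Hopf algebras.

**Remark 2.** We do not know whether (3) implies (1) in Theorem 2.4 when $G$ is neither abelian nor conjugate to a group preserving the filtration.

## 5. Height one primes and reduction modulo $p$

It remains to prove Theorem 2.1 and Propositions 4.2 and 4.3.

### 5.1. Complete primality

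We use Duflo's theorem [Duf77] in the following form. There is an algebra isomorphism $\gamma$ from $Y:=S^{\mathfrak g}$ to the center of $A$ such that $\gamma(y)$ has symbol $y$ for every homogeneous $y$.

**Proof of Theorem 2.1.** Write $P=Af$, and induct on $d$.

Suppose first that some semi-invariant of $A$ has weight $\mu\ne0$. It commutes with $f$, so $\alpha_\mu(f)=f$. Set $A':=U(\ker\mu)$, and choose $x\in\mathfrak g$ with $\mu(x)=1$. Then $A=A'[x;\operatorname{ad}x]$, and $\alpha_\mu$ fixes $A'$ and maps $x$ to $x+1$. Therefore $f\in A'$. The ideal $A'f=P\cap A'$ is prime [Dix96, 3.3.4], so $A'/A'f$ is a domain by induction. Its Ore extension $A/P$ is then a domain as well.

From now on we assume that all semi-invariants of $A$ are central. By symmetrization, all semi-invariants of $S$ lie in $Y$. Factors in $S$ of a semi-invariant are semi-invariants, so $Y$ contains all factors of its nonzero elements.

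Let $\bar f\in Y$ be the symbol of $f$, and let $q$ be an irreducible factor of $\bar f$. Then $q\in Y$, and the localization $Y_{(q)}$ is a discrete valuation ring with uniformizer $q$. Write $L_0$ for its residue field.

Let $\tilde A:=\bigoplus_nA_{\le n}t^n$ be the Rees algebra, so that $\tilde A/t\tilde A=S$. The map $y\mapsto\gamma(y)t^{\deg y}$ on homogeneous elements embeds $Y[t]$ in the center of $\tilde A$. The image contains $\tilde f:=ft^{\deg f}$. The ring $\tilde A/\tilde f\tilde A$ has no $t$-torsion, and inverting $t$ in it gives $(A/P)[t^{\pm1}]$. So $\tilde f\tilde A$ is a prime ideal, and it suffices to prove that it is completely prime.

The localization $O:=Y[t]_{(q,t)}$ is a regular local ring of dimension two with residue field $L_0$. In it, $\tilde f$ is a non-unit not divisible by $t$. Choose an irreducible factor $\varphi$ of $\tilde f$ in $O$. Let $V$ be a localization at a maximal ideal of the integral closure of $O/\varphi O$. By the Krull–Akizuki theorem, $V$ is a discrete valuation ring whose residue field $L_1$ is finite over $L_0$. Let $s$ be a uniformizer. In $V$ we have $\tilde f=0$ and $t\ne0$. Define
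$$T:=\tilde A\otimes_{Y[t]}V,\qquad \bar T:=T/sT=(S/qS)\otimes_{Y/qY}L_1.$$
The ring $\bar T$ arises from a localization of the domain $S/qS$ by a finite separable extension of scalars. It is therefore commutative, reduced, nonzero, and flat over $S/qS$.

The sequence $(t,q)$ is regular on $\tilde A_O:=\tilde A\otimes_{Y[t]}O$, so $\operatorname{Tor}_1^O(\tilde A_O,L_0)=0$. Hence $\tilde A_O\otimes_O-$ is exact on $O$-modules of finite length, such as the modules $V/s^nV$. It follows that the $s$-adic associated graded ring of $T$ is the polynomial ring $\bar T[s]$.

Fix a minimal prime $\mathfrak p$ of $\bar T$, and let $\mathcal C\subseteq T$ be the complement of its preimage. Since $[T,T]\subseteq sT$, we have $(\operatorname{ad}c)^n=0$ on $T/s^nT$ for every $c$. Therefore $\mathcal C$ is a denominator set in $T/s^nT$. The ring
$$\hat T:=\varprojlim_n\ \mathcal C^{-1}(T/s^nT)$$
has a separated filtration with associated graded ring $\bar T_{\mathfrak p}[s]$. As $\bar T_{\mathfrak p}$ is a field, $\hat T$ is a domain.

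The kernel $I$ of $\tilde A\to\hat T$ is thus completely prime. It contains $\tilde f$ but not $t$. It lies in the kernel of $\tilde A\to\bar T_{\mathfrak p}$, which by flatness is the ideal $Q:=(t,q)$. So we have a chain of primes
$$\tilde f\tilde A\ \subseteq\ I\ \subsetneq\ Q.$$
Because $\tilde A/(\tilde f,t)=S/\bar fS$, the prime $Q/\tilde f\tilde A$ is minimal over the central element $t$. By the principal ideal theorem its height is at most one. Hence $I=\tilde f\tilde A$. $\Box$

### 5.2. Integral forms

Fix a basis $x_1,\dots,x_d$ of $\mathfrak g$. Let $k\subseteq\mathbb C$ be a finitely generated subring containing $|G|^{-1}$, the $|G|^{\text{th}}$ roots of unity, the structure constants of $\mathfrak g$, and the PBW coefficients of all $\sigma(x_i)$. We will enlarge $k$ as needed.

The group $G$ acts on the $k$-form $A_k$ of $A$. The fixed ring $B_k$ is Noetherian, and $A_k$ is finite over it [Mon80]. The spaces $B_k$ and $(A_k)_\psi$ are images of idempotents of $k[G]$, so their formation commutes with base change.

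Every such $k$ admits a homomorphism to $\kappa:=\overline{\mathbb F}_p$ for some prime $p$, which cannot divide $|G|$. This homomorphism is injective on the $|G|^{\text{th}}$ roots of unity, and so it identifies $\widehat G$ with $\operatorname{Hom}(G,\kappa^\times)$. It will always be chosen after the last enlargement of $k$.

We use generic freeness as follows. Let $M$ be a finitely generated $A_k$-module with a good filtration. After inverting an element of $k$, all graded pieces of $M$ are free over $k$. Then $M$ is free over $k$, and $M\otimes\mathbb C$ and $M\otimes\kappa$ have the same Gelfand–Kirillov dimension.

The ring $A_\kappa$ is a domain with unit group $\kappa^\times$. By Zassenhaus [Zas54], its center $Z$ is a normal affine domain of dimension $d$. Moreover, for each $i$ some monic $p$-polynomial in $x_i$, say of degree $p^{e_i}$, is central. These elements generate a polynomial ring $Z_0\subseteq Z$. Over $Z_0$, the ring $A_\kappa$ is free on the monomials $x^a$ with $0\le a_i<p^{e_i}$.

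We need two consequences. Write $K$ for the quotient field of $Z$, and set $D_\kappa:=A_\kappa\otimes_ZK$. Since $\dim_KD_\kappa$ divides the rank of $A_\kappa$ over $Z_0$,
$$\dim_KD_\kappa\ \text{ is a power of }p.\tag{5.1}$$
Secondly,
$$\operatorname{Hom}_{Z_0}(A_\kappa,Z_0)\cong A_\kappa\quad\text{as right }A_\kappa\text{-modules.}\tag{5.2}$$
Indeed, let $x^m$ be the basis monomial of highest degree, and let $\ell$ be the functional extracting its coefficient. Passing to symbols shows that $\ell(x^ax^{m-b})$ is $0$ if $|a|<|b|$, and is $\delta_{a,b}$ if $|a|=|b|$. This matrix is unitriangular, so $\ell$ is a free generator.

### 5.3. Proofs of the propositions from Section 4

**Proof of Proposition 4.2.** Adding complexes of the form $A^n\xrightarrow{\ 1\ }A^n$, we may assume that every $F_i$ is free over $A$. Choose bases, and write elements as row vectors. The differentials are then right multiplications by matrices $M_i$. A fixed $\sigma\in G$ acts on $F_i$ by $v\mapsto\sigma(v)U_i$. Equivariance reads
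$$\sigma(M_i)\,U_{i-1}=U_iM_i.\tag{5.3}$$
Thus $(U_i)$ is an isomorphism from the complex with differentials $\sigma(M_i)$ to the complex with differentials $M_i$.

Let $c_i:=\det_{F_i}(\sigma)$ and $c:=\prod_ic_i^{(-1)^i}$. These are $|G|^{\text{th}}$ roots of unity, and we must prove that $c=1$.

Each $U_i$ is stably a product of elementary matrices and $\operatorname{diag}(c_i,1,\dots,1)$. Enlarge $k$ so that these factorizations and the $M_i$ are defined over $A_k$. Apply generic freeness to the homology of the resulting complex and to the cokernels of its differentials. Then homology commutes with base change, and the homology of $F_{\bullet,\kappa}$ has Gelfand–Kirillov dimension at most $d-2$. As a $Z$-module it is therefore supported in codimension at least two.

In particular, $F_{\bullet,\kappa}\otimes_ZK$ is exact. A $K$-basis of $D_\kappa$ provides each of its terms with a $K$-basis. Let $\theta\in K^\times$ be the determinant (that is, the torsion) of this based exact complex. The alternating sum of the ranks of the $F_i$ is zero, so $\theta$ does not depend on the basis of $D_\kappa$.

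Let $\mathfrak p$ be a height one prime of $Z$. Then $(A_\kappa)_{\mathfrak p}$ is free over the discrete valuation ring $Z_{\mathfrak p}$, and the complex localized at $\mathfrak p$ is exact. Computing $\theta$ with a $Z_{\mathfrak p}$-basis of $(A_\kappa)_{\mathfrak p}$ shows that it is a unit of $Z_{\mathfrak p}$. Since $Z$ is normal, $\theta\in Z^\times=\kappa^\times$.

By transport of structure, the complex with differentials $\sigma(M_i)$ has determinant $\sigma(\theta)=\theta$. So (5.3) gives
$$\prod_i\det\nolimits_K(U_i)^{(-1)^i}=1,$$
where $\det_K(U_i)$ is the determinant of $U_i$ as a $K$-linear map. Elementary matrices have determinant $1$, so $\det_K(U_i)=c_i^{\,N}$ with $N:=\dim_KD_\kappa$. Hence $c^N=1$ in $\kappa$. By (5.1), $c=1$ in $\kappa$, and therefore also in $\mathbb C$. $\Box$

**Proof of Proposition 4.3.** Suppose that $A_B$ has projective dimension $r$ with $0<r<\infty$. Then $\operatorname{Ext}^r_B(A,B)\ne0$. We first show that this persists modulo $p$.

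Choose a resolution of $A_B$ of length $r$ by finitely generated projectives. After enlarging $k$, it descends to a complex $Q_\bullet\to A_k$ with each $Q_i$ finitely generated and projective over $B_k$. We may also assume that $u_\psi\in A_k$ for all $\psi$. The homology of this complex and the quotients $(A_k)_\psi/u_\psi B_k$ are finitely generated $B_k$-modules which vanish over $\mathbb C$. Inverting an element of $k$, we may assume that they are zero.

The complex is now a bounded exact complex of flat $k$-modules, so it remains exact over $\kappa$. Let $E$ be the cokernel of
$$\operatorname{Hom}_{B_k}(Q_{r-1},B_k)\to\operatorname{Hom}_{B_k}(Q_r,B_k).$$
The complexification of $A_k\otimes_{B_k}E$ has $\operatorname{Ext}^r_B(A,B)$ as a summand. By generic freeness, we may assume that $A_k\otimes_{B_k}E$ is a nonzero free $k$-module. Thus
$$\operatorname{Ext}^r_{B_\kappa}(A_\kappa,B_\kappa)=E\otimes_k\kappa\ne0,\qquad (A_\kappa)_\psi=u_\psi B_\kappa\quad(\psi\in\widehat G).\tag{5.4}$$

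Let $Z_1\subseteq Z^G$ be a Noether normalization. Being free over $Z_0$, the ring $A_\kappa$ is a maximal Cohen–Macaulay $Z$-module. It is therefore projective over $Z_1$, and so is its summand $B_\kappa$.

By duality for finite morphisms, both $\operatorname{Hom}_{Z_1}(Z,Z_1)$ and $\operatorname{Hom}_{Z_0}(Z,Z_0)$ are isomorphic to the canonical module $\omega_Z$. With (5.2), this gives isomorphisms of right $A_\kappa$-modules
$$\omega:=\operatorname{Hom}_{Z_1}(A_\kappa,Z_1)\ \cong\ \operatorname{Hom}_Z(A_\kappa,\omega_Z)\ \cong\ \operatorname{Hom}_{Z_0}(A_\kappa,Z_0)\ \cong\ A_\kappa.$$

The group $G$ acts on $\omega$ compatibly with its action on $A_\kappa$. A free generator $w$ of $\omega$ is unique up to a scalar, so $G$ acts on $w$ by a character, say $\psi^{-1}$. Taking invariants and using (5.4), we obtain
$$\operatorname{Hom}_{Z_1}(B_\kappa,Z_1)\cong\omega^G=w\,(A_\kappa)_\psi=wu_\psi B_\kappa.$$
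This module is nonzero and $A_\kappa$ is a domain, so it is free of rank one over $B_\kappa$.

A projective resolution over $B_\kappa$ is also a projective resolution over $Z_1$. Adjunction therefore gives
$$\operatorname{Ext}^r_{B_\kappa}(A_\kappa,B_\kappa)\cong\operatorname{Ext}^r_{B_\kappa}\bigl(A_\kappa,\operatorname{Hom}_{Z_1}(B_\kappa,Z_1)\bigr)\cong\operatorname{Ext}^r_{Z_1}(A_\kappa,Z_1)=0.$$
This contradicts (5.4). $\Box$
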